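# The last surviving patterns: sharp inhibitor thresholds for stripes and spots in a biochemical model of cardiovascular calcification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calcified patterns in cultures of vascular stem cells can be modified by adding an inhibitor, matrix GLA protein. In the saturated Gierer-Meinhardt description of these cultures, computations show a passage from holes to labyrinths to spots as the inhibitor source $S$ grows. We determine where this sequence ends, for steady states of arbitrary shape in the plane, when the diffusion ratio $D$ is small. Patterns exist up to $S_*-(\kappa_1+o(1))D^{1/2}|\ln D|$ and no further, and at that value they locally approach a straight stripe. Finite lesions disappear earlier, at $S_*-(\kappa_2+o(1))(D|\ln D|)^{1/3}$. The three constants are explicit. The proofs assume no symmetry, stability or asymptotic form of the solution. In between the two thresholds the model supports extended deposits but no finite ones.

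## Contents

1. Introduction
2. The model and its thresholds
3. Stripes and spots built from a 1D front
4. Extinction of arbitrary patterns in 2D
5. Conclusions

## 1. Introduction

The geometry of calcium deposits in an artery matters clinically, since spotty deposits are suspected to favor plaque rupture [1]. Vascular mesenchymal cells produce calcified patterns *in vitro*, and these respond to added matrix GLA protein (MGP), the inhibitor of the activator BMP-2 [2]. It is thus natural to ask how much inhibitor is needed to remove the spots, and how much to remove every pattern.

Yochelis, Tintut, Demer and Garfinkel [3] described these cultures by a Turing-type [4] Gierer-Meinhardt model [5] with saturation and an inhibitor source (see also [6]). By numerical continuation and integration at $D=0.005$, they followed several families of steady states and found that periodic states and peaks persist well beyond the range of the nontrivial uniform states. Following branches, however, cannot show that no other pattern survives at a larger source.

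Stripes and spots with sharp walls have a well developed formal theory [7-10]. In particular, the minimal stripe width, of order $D^{1/2}|\ln D|$, is predicted in [7, 9]. Rigorous constructions for related models cover peaks under saturation [11, 12] and computer-assisted 1D states [13]. The nonexistence theorems of Jiang and Ni [14] require a sufficiently large activator diffusivity. For the variational Ohta-Kawasaki model, the onset of nontrivial energy *minimizers* is known sharply and occurs on the scale $(D|\ln D|)^{1/3}$ [15, 16]. The present model has no known energy, and we are not aware of a sharp threshold for *all* planar steady states in either setting.

Here we prove two such thresholds. The new content is the exclusion of all shapes and the identification of the extremal one. The constructions that show sharpness confirm the formal picture of [7-9]. Section 2 states the results, Section 3 constructs stripes and spots, and Section 4 treats arbitrary patterns. Section 5 discusses the implications and the limitations.

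## 2. The model and its thresholds

*2.1. Dimensionless equations and the Maxwell level*

The stationary equations of [3], for activator $u$ and inhibitor $v$, are

$$D\Delta u-u+\frac{F(u)}{v}=0,\qquad \Delta v+Gu^2-Ev+S=0,\qquad F(u)=\frac{u^2}{1+u^2},\tag{1}$$

with $D,G,E,S>0$. A *pattern* is a bounded classical solution on $\mathbb R^2$ with $u\ge0$, $v>0$ and $u\not\equiv0$. This includes nonzero uniform states and, by extension, solutions on rectangles with periodic or Neumann conditions. A *lesion* is a pattern for which $\{u>1/4\}$ lies in a disc of radius $D^{-1/8}$. This radius is much larger than the inhibitor range, and the shape and number of components are arbitrary.

Let $A(u)=u-\arctan u$ and $m(u)=2A/u^2$. We have $m'=2(uF-2A)/u^3$ and $(uF-2A)'=u^2(1-u^2)/(1+u^2)^2$. Hence $m$ increases to a single nondegenerate maximum $v_*=m(u_*)$ and then decreases. The function

$$W(u)=\frac{u^2}{2}-\frac{A(u)}{v_*},\qquad W'(u)=\frac{u(u-u_m)(u-u_*)}{1+u^2},\qquad u_m=\frac1{u_*},\tag{2}$$

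is a balanced double well. Write $2W=p^2$, with $p$ smooth, positive on $(0,u_*)$ and negative beyond. Note that $(p/u)'<0$ on $[0,u_*]$. The front $U$ is defined by $U'=p(U)$, $U(0)=u_m$. Put

$$\mu^2=W''(u_*)=\frac{u_*^2-1}{u_*^2+1},\qquad \sigma=\int_0^{u_*}p\,du,\qquad S_*=Ev_*.$$

The values are $u_*\simeq1.5150$, $v_*\simeq0.45976$, $p(u_m)\simeq0.3198$, $\mu\simeq0.627$ and $\sigma\simeq0.317$.

Set $\varepsilon=\sqrt D$, $\ell=\ln(1/\varepsilon)$ and

$$\delta=\frac{(S_*-S)_+}{E},\qquad w=v-v_*+\delta,\qquad h=\frac1v-\frac1{v_*}=\frac{\delta-w}{vv_*}.$$

Let $K_\Lambda$ be the kernel of $(\Lambda^2-\Delta)^{-1}$, and $K=K_{\sqrt E}$. Then (1) becomes

$$\varepsilon^2\Delta u=W'(u)-hF(u),\qquad w=GK*u^2+(S-S_*)_+/E.\tag{3}$$

*2.2. Critical values of the source*

Define

$$\delta_1=\frac{Gu_*^2}{2\mu\sqrt E}\,\varepsilon\ell,\qquad \delta_2=\left(\frac{9G\sigma^2v_*^2}{2u_*^2}\,\varepsilon^2\ell\right)^{1/3}.$$

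In both theorems $G\ge E/2$ and $\gamma\in(0,1)$ are fixed, and $D$ is sufficiently small.

**Theorem 1.**

(a) If $S\ge S_*-(1-\gamma)E\delta_1$, there is no pattern.

(b) If $(1+\gamma)E\delta_1\le S_*-S\le|\ln D|^{-2}$, there is a stripe, that is, a pattern that depends only on $x_1$ and has $u\to0$ as $|x_1|\to\infty$.

(c) Consider any patterns with $D\to0$ and $\delta/\delta_1\to1$. After suitable translations and along a subsequence, the sets $\{u\ge\varepsilon\}$ converge locally, in the Hausdorff sense, to one straight line.

**Theorem 2.**

(a) If $S\ge S_*-(1-\gamma)E\delta_2$, there is no lesion.

(b) If $(1+\gamma)E\delta_2\le S_*-S\le|\ln D|^{-2}$, there are at least two axisymmetric lesions.

For the values $G=1$, $E=2$ used in [3], we have $S_*\simeq0.9195$. The suprema of the sources that admit a pattern and a lesion are then

$$S_*-(\kappa_1+o(1))D^{1/2}|\ln D|,\qquad S_*-(\kappa_2+o(1))(D|\ln D|)^{1/3},$$

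with $\kappa_1\simeq1.29$ and $\kappa_2\simeq0.55$. Some lower bound on $G/E$ is necessary in Theorem 1(a). If $G<0.04E$, the uniform state $(1,1/2)$ exists at $S=E/2-G>S_*$.

Below, $c$ and $C$ are positive constants independent of $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$. We fix a smooth cutoff $\omega$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

## 3. Stripes and spots built from a 1D front

*3.1. Construction*

We treat functions of $r=|x_1|/\varepsilon$ (case $n=1$) and of $r=|x|/\varepsilon$ (case $n=2$) together, by a standard reduction. For $\varepsilon\ell/(2\mu)\le R\le1/\ell$, put $\rho=R/\varepsilon$ and

$$u_0(r)=u_*-\omega(r)\,[u_*-U(\rho-r)],\qquad 
w_R=\begin{cases}Gu_*^2R/\sqrt E,&n=1,\\ \tfrac12Gu_*^2R^2\ln(1/R),&n=2.\end{cases}$$

Since $K(x)=(2\pi)^{-1}\ln(1/|x|)+O(1)$ near $0$, and its integral over $x_2$ is $e^{-\sqrt E|x_1|}/(2\sqrt E)$, we have $GK*u_0^2\le Cw_R$ everywhere. At $r=\rho(1+o(1))$ we have $GK*u_0^2=(1+o(1))w_R$. Let $\kappa=(n-1)/\rho+e^{-\mu\rho}+w_R$, which is $o(1)$.

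We seek $u=u_0+\phi$, with $\phi$ vanishing at infinity and $\phi(\rho)=0$, and we regard $\delta=v_*-S/E$ as an unknown. The linear map

$$(\phi,\delta)\mapsto\phi''+\frac{n-1}{r}\phi'-W''(u_0)\phi+\frac{\delta}{v_*^2}F(u_0)$$

has a uniformly bounded inverse in the supremum norm. Otherwise, a normalized sequence would converge near $r=\rho$ to a bounded solution of $\phi''-W''(U)\phi+\delta F(U)/v_*^2=0$ with $\phi(0)=0$. Testing with $U'$ gives $\delta=0$, and then $\phi=0$. Away from the front $W''(u_0)\ge c$, so the maximum principle contradicts the normalization. The map is Fredholm of index zero, so it is also onto.

The remaining terms of (3) are $O(\kappa)$ on a ball of radius $C\kappa$, with Lipschitz constant $O(\kappa)$. The contraction principle gives a solution with $\|\phi\|_{C^1}+|\delta|\le C\kappa$, continuous in $R$. It is positive, since $(1-\varepsilon^2\Delta)u=F(u)/v\ge0$. The value $u_m$ is attained only at $r=\rho$, so different $R$ give different solutions.

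*3.2. The two branches*

Multiply (3) by $\omega(r)U'(\rho-r)$ and integrate in $r$. Using $\int U'^2=\sigma$ and $\int F(U)U'=v_*u_*^2/2$, we get

$$-\frac{(n-1)\sigma}{\rho}+\frac{u_*^2}{2v_*}\,(\delta-w_R)=o(w_R)+O(\kappa^2).$$

For $n=1$ we have $e^{-2\mu\rho}\le\varepsilon=o(R)$, and for $n=2$ we have $e^{-2\mu\rho}=o(1/\rho)$. Therefore

$$\delta(R)=(1+o(1))\left[(n-1)\frac{2\sigma v_*\varepsilon}{u_*^2R}+w_R\right].\tag{4}$$

For $n=1$, the values of $\delta(R)$ at the two ends of the interval are $(1+o(1))\delta_1$ and at least $c/\ell$. For $n=2$, both end values are much larger than $\ell^{-2}$, while

$$\min_{R>0}\left[\frac{2\sigma v_*\varepsilon}{u_*^2R}+\frac{Gu_*^2\ell R^2}{6}\right]=\delta_2.\tag{5}$$

The minimizer in (5) has $\ln(1/R)=(1+o(1))\ell/3$, so $\delta(R)=(1+o(1))\delta_2$ there. The intermediate value theorem proves Theorems 1(b) and 2(b).

## 4. Extinction of arbitrary patterns in 2D

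We now consider any sequence of patterns with $\varepsilon\to0$ and $\delta\le\delta_2$. We first show that the activator is sparse. We then show that a sparse pattern contains a film with a minimal length and thickness, and that this film produces at least the amount $\delta_1$ of inhibitor.

*4.1. A gradient bound*

Let $\bar u=\sup u$. From $u=(1-\varepsilon^2\Delta)^{-1}(F/v)$ we obtain $u>0$ and $\bar u/(1+\bar u^2)\ge\inf v\ge v_*-\delta$. Hence $S\le E/2$, $1/2\le\bar u\le u_*+C\delta$, and $v$ and $\Delta v$ are bounded. Harnack's inequality and interior estimates give

$$\varepsilon|\nabla u|\le Cu,\qquad |\nabla w|^2\le Cw.\tag{6}$$

The second bound follows from $|\nabla w(x)|\le C(w(x)/r+r)$ with $r=\sqrt{w(x)}$. Where $u\le1/4$ we have $\varepsilon^2\Delta u\ge u/4$, so by comparison

$$u(x)\le C\exp\left(-c\,\mathrm{dist}(x,\{u>1/4\})/\varepsilon\right).\tag{7}$$

Put $W_v=u^2/2-A(u)/v=W-hA$, with primes denoting $\partial_u$. Modica's theorem [17] states that a bounded entire solution of $\Delta u=\Phi'(u)$, with $\Phi\ge0$ smooth, obeys $|\nabla u|^2\le2\Phi(u)$. We need a version for variable $v$.

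**Lemma 1.** $\varepsilon^2|\nabla u|^2\le2W_v+C(\varepsilon+\delta)u^2$ on $\mathbb R^2$.

*Proof.* Work in the variable $x/\varepsilon$, so that $|\nabla h|\le C\varepsilon\sqrt w$ and $|\Delta h|\le C\varepsilon^2$. Let $b(u)=\int_0^u(p(t)-c_0t^2)\,dt$, with $c_0>0$ so small that $b\ge cu^2$ on the range of $u$. Let $\tau$ be the supremum of $(|\nabla u|^2/2-W_v)/b$. Suppose that $\tau\ge C_0(\varepsilon+\delta)$, with $C_0$ large.

At points where $u\to0$, the normalized $u$ converges to a positive entire solution of $\Delta\phi=\phi$. Such a solution is a mixture of exponentials [18], so $|\nabla\phi|\le\phi$ and the quotient has a nonpositive limit. Consequently $\tau$ is attained, after passing to a limit of translates. Also $\tau=o(1)$, since any other limit as $\varepsilon\to0$ has constant $v\ge v_*$ and obeys Modica's theorem.

Let $V=W_v+\tau b$, $s=|u_*-u|$ and $Y=s+w+\tau$. At the extremal point, $P=|\nabla u|^2/2-V$ attains its maximum $0$. There $cu^2w\le|\nabla u|^2\le Cu^2Y$ and $|V'|\le CuY$. Direct differentiation gives

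$$\Delta P=|\nabla^2u|^2-V'^2+\tau(b'V'-2b''V)+F\nabla u\cdot\nabla h+A\Delta h.$$

Since $\nabla P=0$, we have $\nabla^2u\,\nabla u=V'\nabla u-A\nabla h$. Hence $|\nabla^2u|^2\ge V'^2-2|V'|A|\nabla h|/|\nabla u|$, and

$$\Delta P\ge\tau(b'V'-2b''V)-C\varepsilon u^3Y.$$

From $vW_v=v_*W+(w-\delta)u^2/2$ we find

$$b'V'-2b''V=\frac{v_*}{v}c_0up(2p-up')+\frac{w-\delta}{v}\left[u(p-up')+c_0u^3\right]+\tau(b'^2-2bb'').$$

Because $p-up'\ge cu^2$, the first two terms total at least $u^3[c(s+w)-C\delta]$. The function $(b'^2-2bb'')/u^3$ is smooth and positive at $u_*$, so the third term is at least $\tau u^3(c-Cs)$. The sum is at least $cu^3Y$. Thus $\Delta P\ge(c\tau-C\varepsilon)u^3Y>0$, a contradiction. ∎

*4.2. Holes and the exclusion of dense patterns*

We use the following elementary bounds:

$$\frac{uF}{3}\le A\le\frac{u^3}{3},\qquad W'\ge-\frac{u^2}{10},\qquad p\ge0.37(u_*-u)\ \text{ on }[u_m,u_*].\tag{8}$$

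The first is immediate from $A=\int_0^uF$. The second follows from $u+1/u+(1+u^2)/10\ge2\sqrt{1.2}>1/v_*$. For the third, $-W'/(u_*-u)$ increases on $[u_m,u_*]$ by (2). Hence so does $p/(u_*-u)$, and its value at $u_m$ exceeds $0.37$.

The next lemma says that above the Maxwell level a pattern cannot contain a large hole. Here $B$ is a disc of fixed radius, and $2B$ is its concentric double.

**Lemma 2.** There is $c_1\in(0,1/4)$ with the following property. Suppose that $\eta/\varepsilon\to\infty$, and that $v\ge v_*+\eta$ at all points of $2B$ where $u\ge c_1\eta/(\eta+\delta)$. Then for small $\varepsilon$ either

(i) $u\le e^{-c/\varepsilon}$ on $B$, or

(ii) $\eta<0.042$ and $u\ge e^{-0.9/\eta}$ on $B$.

*Proof.* If $\eta\ge0.042$, then $v_*+\eta>0.501$. So $\varepsilon^2\Delta u\ge cu$ on $2B$, and (i) holds. Let $\eta<0.042$.

The slope of $u/(1+u^2)$ is at least $-1/8$. Hence $\varepsilon^2\Delta u\ge\eta/4$ wherever $u\ge u_*-7\eta$ in $2B$. Comparison with $\eta|x-x'|^2/(20\varepsilon^2)$ shows that $u\le u_*-7\eta$ on $\frac74B$.

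In the variable $x/\varepsilon$, define $\theta^2=1-2.9\eta$, $r_1=0.75/\eta$, $r_2=0.89/\eta$ and

$$\varphi=U(z(r)),\qquad z(r)=\begin{cases}\theta(r^2-r_1^2)/(2r_1),&r\le r_1,\\ \theta(r-r_1),&r\ge r_1.\end{cases}$$

Since $W'(\varphi)\ge0$ for $r\le r_1$, we have $\Delta\varphi\le\theta^2W'(\varphi)+2p(\varphi)/r_1$, with one-sided derivatives at $r_1$. By (8), $\theta>0.937$ and $e^{-y}\le1/(ey)$,

$$u_*-\varphi(r_2)\le0.855\,e^{-0.37\theta\cdot0.14/\eta}<7\eta.$$

Thus $\varphi>u$ on the rim $r=r_2$ whenever the center lies in $\frac32B$.

The barrier cannot touch $u$ from above at an interior point either. There we would have $2.9\eta W'-2p/r_1\le hF$. Let $g=u-F/(3v_*)$. Then $g\ge0.63u$, $W'=g-2F/(3v_*)$, and $p\le u(1-m/2v_*)\le g$ by (8). So contact implies

$$0.1\,\eta u\le(h+1.94\,\eta/v_*)F(u).$$

If $v\ge v_*+\eta$, then $h\le-1.99\eta/v_*$ and the right side is negative. Otherwise $u<c_1\eta/(\eta+\delta)$, and the right side is at most $Cc_1\eta u$. Both cases are impossible for small $c_1$.

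Suppose that $u(x')<e^{-0.9/\eta}$ for some $x'\in B$. Lemma 1 gives $|\nabla\ln u|\le1+o(1)$. Also $\varphi(r)\ge e^{r-r_2}$ for $r\le r_2$, because $\varphi(r_2)>1$ and $(\ln\varphi)'\le1$. Hence the barrier centered at $x'$ lies above $u$. Sliding its center through $\frac32B$ gives $u\le\varphi(0)<1/4$ there, and (7) gives (i). ∎

A pattern without large holes must contain a definite amount of activator.

**Lemma 3.** Suppose that $\eta<0.042$, $\eta/(\varepsilon+\delta)\to\infty$, and that $v\ge v_*$ and $u\ge e^{-0.9/\eta}$ on $B$. For each fixed $0\le\zeta\in C_c^\infty(B)$ and small $\varepsilon$,

$$\int\zeta u^2\ge2.1\,\eta\int\zeta.$$

*Proof.* Let $\hat u=\min(u,u_m)$, $L=\ln\hat u+0.9/\eta+2$ and $k=L/p(\hat u)$. On $B$ we have $2\le L\le0.97/\eta$. Let $Z'=k$ and $Z(u_m)=0$. We claim that

$$\varepsilon^2\Delta Z(u)=kW_v'+k'\varepsilon^2|\nabla u|^2\ge0.9-\frac{u^2}{2.4\eta}-o(1).\tag{9}$$

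Note that $h\le0$, so $W_v'\ge W'$.

For $u>u_m$ we have $k'=0$ and $k\le3.05/\eta$. By (8) the left side is at least $-0.305u^2/\eta$. This suffices, since $(1/2.4-0.305)u_m^2/0.042>0.9$.

For $u<u_m$ the expression is affine in $\varepsilon^2|\nabla u|^2$, and $|k'|u^2\le C/\eta$. By Lemma 1, up to an error $o(1)$ it is enough to check the two values $0$ and $2W_v$.

- At $0$, it is at least $kW'=Lp'\ge2W'/u\ge2-4.36u$.
- At $2W_v$, it equals $p/u-h(kF+2k'A)$. Here $k'\ge-k/u$ and $uF\ge2A$, so it is at least $p/u\ge1-m/v_*\ge1-1.46u$.

Both lower bounds exceed $0.9-9.9u^2$, and $1/(2.4\eta)>9.9$. This proves (9).

Finally, integrate (9) against $\zeta$. The left side contributes $O(\varepsilon^2/\eta^2)=o(1)$, and $0.9\cdot2.4>2.1$. ∎

**Lemma 4.** We have

$$\mathcal M:=\sup_x\int_{B_1(x)}u^2+\frac{(S-S_*)_+}{E}\le C(\varepsilon+\delta),\qquad\text{and}\qquad w\le C\ell(\varepsilon+\delta).$$

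*Proof.* The second bound follows from the first and (3), by splitting the convolution at radius $\varepsilon$.

Suppose that $\mathcal M/(\varepsilon+\delta)\to\infty$. Translate so that $B_1(0)$ carries at least half of the supremum, which is at least $c\varepsilon^2$ by (6). Along a subsequence, $u^2/\mathcal M$ converges weakly to a measure $q$, and $(S-S_*)_+/(E\mathcal M)$ converges to some $a_0\ge0$. The function $w_\infty=a_0+GK*q$ is positive and locally integrable.

On any fixed disc $w\ge c\mathcal M$. Apply Lemma 2 to a disc containing $B_1(0)$. Alternative (i) is impossible there, so (ii) holds. Since $\mathcal M/\varepsilon\to\infty$, alternative (i) then fails on every fixed disc.

Take a point $x$ and $0<a<w_\infty(x)$. Approximating $K$ from below by a continuous kernel, we find a fixed disc $B$ about $x$ with $v\ge v_*+a\mathcal M$ on $2B$ for small $\varepsilon$. Lemmas 2 and 3 give $q\ge2.1a$ on $B$. Hence $q\ge2.1w_\infty\,dx$, and

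$$-\Delta w_\infty\ge(2.1G-E)w_\infty>0.$$

But a positive superharmonic function on the plane is constant. This is a contradiction. ∎

*4.3. Length and thickness of a sparse pattern*

In this subsection and the next, $\delta\le2\delta_1$. Put $\lambda=\varepsilon\ell^3$, and write $X\lesssim Y$ for $X\le C\ell^CY$. As in the theory of the Allen-Cahn equation [19], we use the discrepancy and the stress tensor,

$$\xi=\tfrac12\varepsilon^2|\nabla u|^2-W,\qquad T=(2W+\xi)I-\varepsilon^2\nabla u\otimes\nabla u.$$

They satisfy $\mathrm{tr}\,T=2W$ and $\mathrm{div}\,T=h\nabla A(u)$. Lemmas 1 and 4 and (6) give

$$|h|\le\lambda,\qquad|\nabla h|\le C\sqrt\lambda,\qquad-W\le\xi\le\lambda.\tag{10}$$

By (7), the set $\Sigma=\{u\ge\varepsilon^3\}$ lies within $C\varepsilon\ell$ of $\{u>1/4\}$. Each point of the latter set carries mass $\int u^2\ge c\varepsilon^2$ within distance $\varepsilon$. A Vitali covering and Lemma 4 then give, on any disc $B$ of fixed radius,

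$$|\Sigma\cap B|\lesssim\varepsilon,\qquad\int_B(u+W+|\xi|+\varepsilon|\nabla u|)\lesssim\varepsilon.\tag{11}$$

For any Lipschitz $k$ with primitive $Z$, equation (3) gives

$$\varepsilon^2\Delta Z(u)=p(pk)'+2k'\xi-khF.\tag{12}$$

To exploit (12), we need to know that $\xi$ is small.

**Lemma 5.** For fixed $B$ and $0<\beta<1$, we have $\int_B|\xi|\lesssim\varepsilon^{2-\beta}$.

*Proof.* Put $\chi=-\xi$, and let $\zeta$ be a fixed cutoff equal to $1$ on $B$.

We first estimate $\chi$ inside the fronts. Serre's compensated integrability inequality [20] states that a compactly supported, symmetric, positive semidefinite tensor field $\mathcal T$ on $\mathbb R^2$ satisfies $\int\det\mathcal T\le C(\int|\mathrm{div}\,\mathcal T|)^2$. Take $\mathcal T=\zeta(T+\lambda I)$. Its eigenvalues are $\zeta(2W+\xi+\lambda)\ge\zeta W$ and $\zeta(\chi+\lambda)\ge0$. By (10) and (11), $\int|\mathrm{div}\,\mathcal T|\lesssim\varepsilon$. Hence, on any fixed disc,

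$$\int W\chi_+\lesssim\varepsilon^2.\tag{13}$$

Next we extend this bound toward the wells. Differentiating (3) gives

$$\nabla\xi=\varepsilon^2\nabla^2u\,\nabla u-W'\nabla u,\qquad\varepsilon^2\Delta\xi=\varepsilon^4|\nabla^2u|^2-W'^2+O(\lambda).$$

Expanding $|\nabla^2u-(W'/2W)\nabla u\otimes\nabla u|^2\ge0$, we obtain, where $W>0$,

$$\varepsilon^2W\,\mathrm{div}(\nabla\xi/W)\ge-(W'/W)^2\xi^2-C\lambda.\tag{14}$$

Let $\psi=W^{1+\beta}\omega(W/\lambda)$ and $k=\psi'/W$. On the support of $\psi$, which lies in $\Sigma$, we have $|\xi|\le W$, $\varepsilon|\nabla u|\le2\sqrt W$, $|k|\le C/\sqrt W$ and $|k'|\le C/W$. Multiply (14) by $\zeta\psi/W$, integrate by parts twice, and use (12). The terms containing $h$ or derivatives of $\zeta$ are $O(\lambda)$ pointwise. Therefore

$$\int\zeta\left[\chi\,p(pk)'-\chi^2\left(2k'+\frac{\psi W'^2}{W^3}\right)\right]\lesssim\varepsilon^2.\tag{15}$$

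Where $W\le2\lambda$ or $\chi\le0$, the bracket is $O(\lambda)$. Elsewhere $0<\chi\le W$, and the bracket equals

$$W^\beta\chi\left[(1+\beta)(4\beta p'^2+2pp'')-\frac{\chi}{W}\left(2\beta(1+2\beta)p'^2+2(1+\beta)pp''\right)\right].$$

This is at least $W^\beta\chi\,(2\beta p'^2-C|p|)$. Since $p'\ne0$ at the zeros of $p$, it is at least $cW^\beta\chi-CW\chi$.

By (13) and (15), the integral of $W^\beta\chi_+$ over $B\cap\{W\ge2\lambda\}$ is $\lesssim\varepsilon^2$. On this set $W^{-\beta}\le\lambda^{-\beta}$. Where $W\le2\lambda$ or $\chi\le0$, we have $|\xi|\le2\lambda$ on $\Sigma$ and $|\xi|\le C\varepsilon^6$ outside. The lemma follows from (11). ∎

Let $N(r)=\int_{B_r}2W$. A straight front contributes $\sigma\varepsilon$ to $N$ per unit length. The next lemma says that every disc centered in the pattern holds at least as much as two fronts along a diameter.

**Lemma 6.** If $u(0)\ge\varepsilon$, then $N(r)\ge(4\sigma r-o(1))\varepsilon$ for each fixed $r>0$.

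*Proof.* Integrating $\mathrm{div}(Tx)$ over $B_\rho$ gives

$$\rho N'-N=\rho\int_{\partial B_\rho}(\varepsilon^2u_r^2-\xi+hA)-\int_{B_\rho}A\,(2h+x\cdot\nabla h).$$

Divide by $\rho^2$ and integrate. Uniformly for $\varepsilon^{3/4}\le\rho\le r$, we get

$$\frac{N(r)}{r}-\frac{N(\rho)}{\rho}=\int_{B_r\setminus B_\rho}\frac{\varepsilon^2u_r^2}{|x|}+o(\varepsilon).\tag{16}$$

Indeed, the error is at most $C\varepsilon^{-3/4}\int_{B_r}(|\xi|+|h|A)+C\ell\int_{B_r}A|\nabla h|$. This is $o(\varepsilon)$ by (10), (11) and Lemma 5 with $\beta=1/8$.

It remains to find the density on a small scale. Put $\Lambda=\varepsilon^{-1/4}$, $\alpha=\varepsilon\Lambda$ and $\vartheta=2W/u^2-W'/u=-p\,(p/u)'$. On the range of $u$ we have $-C\lambda\le\vartheta\le Cu$. Lemma 1 gives $Q:=\varepsilon^2|\nabla u|^2/u^2\le2W/u^2+C\lambda$, and $1-2W/u^2\le Cu$. Hence

$$(\alpha^2-\varepsilon^2\Delta)u^\alpha=\alpha u^\alpha\left[\alpha-\frac{W'-hF}{u}+(1-\alpha)Q\right]\le\alpha(\vartheta+C\alpha u+C\lambda).$$

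The function $k=(1-p/u-\sigma^{-1}\int_0^up)/p$ is smooth, since its numerator vanishes at $0$ and at $u_*$. It satisfies $p(pk)'=\vartheta-2W/\sigma$. By (12), the bounded function $\Phi=u^\alpha+\alpha Z(u)$ obeys

$$(\Lambda^2-\Delta)\Phi\le\frac\Lambda\varepsilon\left[\frac{2W}{\sigma}+C(|\xi|+\alpha u+\lambda)\right].$$

Convolve with $K_\Lambda$ and evaluate at $0$, where $\Phi=1+o(1)$. For bounded $f\ge0$ we have $K_\Lambda*f(0)\le C\ell\int_{B_1}f+C\varepsilon^3$. The three error terms are thus $\lesssim\varepsilon^{5/8}$, $\varepsilon^{1/2}$ and $\varepsilon^{1/4}$, respectively. Therefore

$$1-o(1)\le\frac{\Lambda}{\sigma\varepsilon}\int_0^\infty|K_\Lambda'(\rho)|\,N(\rho)\,d\rho.$$

Since $N(\rho)\le C\rho^2$, the ranges $\rho<\varepsilon^{3/4}$ and $\rho>r$ contribute $o(1)$. In between, (16) gives $N(\rho)\le\rho\,(N(r)/r+o(\varepsilon))$. The lemma follows from

$$\int_0^\infty\rho\,|K_\Lambda'(\rho)|\,d\rho=\frac1{4\Lambda}.\tag{17}$$

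∎

The fronts must in turn be backed by a layer of activator of depth about $\varepsilon\ell/(2\mu)$.

**Lemma 7.** For fixed $0\le\zeta\in C_c^\infty(\mathbb R^2)$,

$$\int\zeta u^2\ge(1-o(1))\frac{u_*^2\ell}{2\mu\sigma}\int\zeta\,2W-o(\varepsilon).$$

*Proof.* Fix a small $\beta>0$, and let $s_1=\varepsilon^{1/2-\beta}$ and

$$a=\frac1\sigma\int_0^{u_*-s_1}\frac{u^2}{p}\,du=\frac{u_*^2}{\mu\sigma}\left[(\tfrac12-\beta)\ell+O(1)\right].$$

Put $f=u^2\mathbf 1_{\{u<u_*-s_1\}}-2aW$. Then $\int_0^{u_*}f/p=0$, so $k=p^{-1}\int_0^uf/p$ is Lipschitz across $u_*$. It satisfies $p(pk)'=f$, with $|k|\le C\ell/s_1$, $|k'|\le C\ell/s_1^2$ and $|Z|\le C\ell^2$. By (12) and Lemma 5,

$$\left|\int\zeta f\right|\lesssim\varepsilon^2+s_1^{-2}\varepsilon^{2-\beta}+s_1^{-1}\varepsilon^2,$$

so $\int\zeta f=o(\varepsilon)$. Hence $\int\zeta u^2\ge a\int\zeta\,2W-o(\varepsilon)$, and $\beta$ is arbitrary. ∎

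*4.4. The last pattern*

By Lemmas 6 and 7, at every point $x$ with $u(x)\ge\varepsilon$ and for each fixed $r$,

$$\int_{B_r(x)}u^2\ge(2r-o(1))\,\frac{u_*^2\varepsilon\ell}{\mu}.\tag{18}$$

Inserting (18) in (3), and using (17) and Fatou's lemma, we obtain

$$w(x)\ge(1-o(1))\,\frac{2Gu_*^2\varepsilon\ell}{\mu}\cdot\frac1{4\sqrt E}=(1-o(1))\,\delta_1.\tag{19}$$

On the other hand, there are points $x_\varepsilon$ with

$$u(x_\varepsilon)\ge\varepsilon,\qquad w(x_\varepsilon)\le\delta+o(\delta_1).\tag{20}$$

If not, then along a subsequence $v\ge v_*+\eta$ throughout $\{u\ge\varepsilon\}$, with $\eta=c\delta_1$. Apply Lemma 2 on $B_2(x')$, where $u(x')>1/4$. Alternative (ii) must hold. By (7), every point of this disc is then within $C\varepsilon/\eta=O(1/\ell)$ of $\{u>1/4\}$. For any small fixed $r$, the disc therefore contains $c/r^2$ disjoint discs to which (18) applies. Its mass is at least $c\varepsilon\ell/r$, which contradicts Lemma 4 when $r$ is small.

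Together, (19) and (20) give $\delta\ge(1-o(1))\delta_1$. This proves Theorem 1(a).

For (c), let $\delta/\delta_1\to1$ and put $x_\varepsilon$ at the origin. By Lemmas 4 and 7, $2W/(\sigma\varepsilon)$ converges along a subsequence to a locally finite measure $\nu$. Lemma 6 gives $\nu(\overline{B_r}(y))\ge4r$ at every limit point $y$ of $\{u\ge\varepsilon\}$. Since $W\le\varepsilon^2$ outside that set, these limit points form exactly the support of $\nu$.

By (20), the estimate leading to (19) is now an asymptotic equality at the origin. This forces $\nu(B_r)=4r$ for all $r$. Then (16) shows that $\int\varepsilon u_r^2\to0$ on every annulus. With Lemma 5, it follows that $T/(\sigma\varepsilon)\to\nu\,\hat x\otimes\hat x$, where $\hat x=x/|x|$.

This limit is divergence free, because $\mathrm{div}\,T=\nabla(hA)-A\nabla h$ is $o(\varepsilon)$ as a distribution. Testing with radial vector fields shows that $\nu=dr\otimes\nu_1$, for a measure $\nu_1$ of mass $4$ on the unit circle. Testing with a constant vector times a radial cutoff gives $\int\hat x\,d\nu_1=0$. Finally, the bound $\nu(\overline{B_r}(y))\ge4r$ requires an atom of mass at least $2$ at each point of the support of $\nu_1$. Thus $\nu_1$ consists of two antipodal atoms, and the support of $\nu$ is a line. ∎

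*4.5. Finite lesions*

We now prove Theorem 2(a). Consider lesions with $\delta\le\delta_2$, centered at the origin. Theorem 1(a) gives $S<S_*$, so $w=GK*u^2$. Redefine $\lambda=C\ell\delta_2$, so that $w,|h|\le\lambda$ and $|\nabla w|\le C\sqrt\lambda$ by Lemma 4 and (6).

Let $N=\int2W$ and $M=\int u^2$, both taken over the plane. Both are at least $c\varepsilon^2$. By (7), the region $|x|>2\varepsilon^{-1/4}$ contributes only exponentially small amounts to the integrals below that contain $u$.

Testing $\mathrm{div}\,T=h\nabla A$ with $x$ gives

$$N=\int A\,(2h+x\cdot\nabla h).$$

By (2), $A=v_*(u^2/2-W)$. The part containing $W$ is $O(\lambda+\varepsilon^{-1/4}\sqrt\lambda)N=o(N)$. In the other part we may replace $v$ by $v_*$ in the denominators of $h$ and $\nabla h$, with error $O(\lambda^2+\varepsilon^{-1/4}\lambda^{3/2})M=o(\delta_2)M$. Since $Gu^2=Ew-\Delta w$,

$$G\int u^2w=\int(|\nabla w|^2+Ew^2),\qquad G\int u^2\,x\cdot\nabla w=-E\int w^2.$$

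Consequently

$$(1+o(1))v_*N+\frac1G\int\left(|\nabla w|^2+\frac E2w^2\right)=(\delta+o(\delta_2))M.$$

Let $\hat K=K_{\sqrt{2E}}\le K$. Because $(t+E/2)(t+2E)\ge(t+E)^2$ for $t\ge0$, Plancherel's theorem gives

$$(1+o(1))v_*N+G\int u^2\,(\hat K*u^2)\le(\delta+o(\delta_2))M.\tag{21}$$

In particular $N\le C\delta_2M$. We bound the left side of (21) from below as is done for droplet energies in [15].

Fix a small $\beta>0$. Where $u\le u_*-\beta$, Lemma 1 gives $\varepsilon|\nabla u|\le(1+o(1))p$. By the coarea formula, there is a regular value $t\in[\beta,u_*-\beta]$ such that $\Omega=\{u>t\}$ satisfies

$$\sigma\varepsilon\,\mathrm{Per}(\Omega)\le(1+C\beta)N.$$

Outside $\Omega'=\{u>u_*-\beta\}$ we have $u^2\le C_\beta W$. Hence $M\le(1+o(1))u_*^2|\Omega|$ and $|\Omega\setminus\Omega'|\le C_\beta\delta_2M$. Also $\hat K*\mathbf 1_\Omega\le C_\beta\lambda=o(1)$. Thus (21) yields

$$v_*\sigma\varepsilon\,\mathrm{Per}(\Omega)+Gu_*^4\iint_{\Omega\times\Omega}\hat K(x-y)\le(\delta+C\beta\delta_2)\,u_*^2|\Omega|,\tag{22}$$

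with $C$ independent of $\beta$.

Since $\hat K>0$, some connected component $\Omega_1$ of $\Omega$ also satisfies (22). Let its area be $\pi R^2$ and its perimeter $P_1$. By Lemma 4, it has area at most $C_\beta\delta_2$ in each unit disc.

Choose a maximal $2$-separated set of $J$ points in $\Omega_1$. If $J\ge2$, then by connectedness and the area bound, most circles of radius less than $1$ about each point meet $\partial\Omega_1$. Hence $J\le1+CP_1$ and $\pi R^2\le C_\beta\delta_2(1+P_1)$. Substituting in (22) gives $P_1\le C_\beta\delta_2^2\varepsilon^{-1}(1+P_1)$, so

$$\mathrm{diam}\,\Omega_1\le P_1\le C_\beta\,\varepsilon^{1/3}\ell^{2/3}.$$

Therefore $\hat K(x-y)\ge(1-o(1))\ell/(6\pi)$ on $\Omega_1\times\Omega_1$. With the isoperimetric inequality $P_1\ge2\pi R$, (22) and (5) give

$$\delta+C\beta\delta_2\ge(1-o(1))\left[\frac{2\sigma v_*\varepsilon}{u_*^2R}+\frac{Gu_*^2\ell R^2}{6}\right]\ge(1-o(1))\,\delta_2.$$

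As $\beta$ is arbitrary, $\delta\ge(1-o(1))\delta_2$. ∎

## 5. Conclusions

We have located the high-source end of the pattern diagram of [3] in the limit of slow activator diffusion, allowing for every bounded steady state in the plane. Two mechanisms set the thresholds.

- A finite lesion must balance its line tension against the inhibitor it produces. The best shape for this is a disc, and the balance fails at $\delta_2$.
- An extended pattern needs no such balance, but it must be thick enough to keep its two fronts apart. The film that produces the least inhibitor is straight, and it fails at $\delta_1$.

Since $\delta_1\ll\delta_2$, stripes outlast lesions for small $D$. The sequence of holes, labyrinths and spots therefore does not end with spots in this limit. Within the model, there is an interval of MGP supply in which no finite deposit can be stationary although extended ones can. Above it, no stationary deposit of any shape remains.

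The results have three limitations. First, they are asymptotic, and the relative corrections may decay only logarithmically. At $D=0.005$ the leading terms are not yet in their limiting order, so the theorems do not conflict with the computations of [3] and do not give quantitative doses there. Second, the nonexistence statements cover stable and unstable steady states alike, but we have not proved stability of the states in Section 3 or excluded time-dependent patterns. Third, Theorem 2(a) says nothing about deposits of radius larger than $D^{-1/8}$.
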